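\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of universality for matrix products]
{A short proof of universality for products of Ginibre and truncated unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Wang proved that products of induced complex Ginibre matrices, and products of truncated unitary matrices, have the bulk and edge eigenvalue correlations of a single Ginibre matrix. We give one short proof of all these limits and of the pointwise limit of the eigenvalue density. In logarithmic coordinates the weight in the correlation kernel becomes a probability density, and the coefficients of the truncated series become reciprocals of its Laplace transform. The density tends to the Gaussian one, and its positivity alone bounds the tails of the series. The theorems then follow by dominated convergence.
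\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

For several products of independent non-Hermitian random matrices the eigenvalues are determinantal, and the kernel is a radial weight multiplied by a truncated hypergeometric series \cite{ARRS,AB,ABKN,IK}; a survey is \cite{AI}. Liu and Wang \cite{LW} found the large $N$ behaviour of this kernel away from the origin. The purpose of this note is to reprove their theorems, in full generality, by an elementary argument.

We consider $X^{(m)}=X_m\cdots X_1$, where $m$ is fixed and the $X_k$ are independent complex $N\times N$ matrices, in the following two cases.

\textbf{(i) Ginibre case.} Up to normalization, $X_k$ has the density
\begin{equation}\label{ginibre}
 \det(X_k^*X_k)^{a_k}\,e^{-N\tr X_k^*X_k},\qquad a_k>-1 .
\end{equation}

\textbf{(ii) Truncated unitary case.} Up to normalization, $X_k$ has the density
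\begin{equation}\label{truncated}
 \det(X_k^*X_k)^{a_k}\det(I_N-X_k^*X_k)^{L_k-N},\qquad a_k>-1,\quad L_k\ge N,
\end{equation}
on the set $X_k^*X_k<I_N$. Truncations with $0<L_k<N$ have no such density, but their eigenvalue kernel has the same form, and they are included below.

On the global scale, the limit law for products of Ginibre matrices is due to Burda, Janik and Waclaw \cite{BJW}, and it was extended to iid entries in \cite{GT,OS}. For rectangular and truncated factors see \cite{ARRS,ABKN,IK}. Jiang and Qi \cite{JQ} derive such laws from Kostlan's observation \cite{Kos} that the moduli of the eigenvalues are distributed as a set of independent variables.

On the local scale, the case $a_k=0$ was studied by Akemann and Burda \cite{AB} and, with equal truncations, by Akemann, Burda, Kieburg and Nagao \cite{ABKN}. To reach general parameters, Liu and Wang \cite{LW} apply Laplace's method to an $(m-1)$-fold integral for the weight. They write the series as an $m$-fold or $2m$-fold singular contour integral and develop a saddle point method for it. Their later paper \cite{LW2} treats identically distributed factors and allows $m$ to grow. There the weight is a single Mellin--Barnes integral, and the series is estimated separately, with monotonicity properties of $\log\Gamma$ used to discard the part outside a central window. Related results are the four moment theorem of \cite{KOV} and the recent symplectic analogue \cite{AAL}. The universality theorems for normal matrices \cite{AHM,HW} are stated for weights $e^{-NQ}$ with a fixed potential $Q$, and the weights of products are in general not of this form.

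Our proof rests on one observation: after a change of variables, the coefficients of the series are values of $1/G_N$, where $G_N$ is the Laplace transform of the rescaled weight. The single expansion $G_N(t)\to e^{t^2/2}$ therefore serves for both the weight and the series. Moreover, a Laplace transform of a positive function is trivially bounded below, so the tails of the series need no estimate on Gamma functions and no splitting of the range of summation. There is no contour to choose and no Hessian to compute. The bulk, the two edges and the exterior differ only in the range of one Gaussian integral.

The other ingredients are known. The rescaled weight is one of Kostlan's radial laws, taken with a real index. Exponential tilting followed by Fourier inversion is the classical route to local limit theorems \cite{Dan}, \cite[Section XV.5]{Fel}. For products of matrices this step amounts to the Mellin--Barnes analysis of the weight in \cite{LW2}, which is the closest earlier work. The idea of obtaining the error function from a Riemann sum of Gaussians is standard for partial Bergman kernels and normal matrices, see \cite{RS,ZZ,HW}.

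\subsection{Main results}

Our starting point, as in \cite{LW}, is the following exact description of the eigenvalues \cite{ARRS,AB,ABKN,IK}. Let $Y_1,\dots,Y_m$ be independent, with densities proportional to $y^{a_k}e^{-Ny}$ on $(0,\infty)$ in case (i) and to $y^{a_k}(1-y)^{L_k-1}$ on $(0,1)$ in case (ii). Let $w_N$ be a constant multiple of the density, with respect to Lebesgue measure $\mu$ on $\C$, of the rotation invariant variable $Z$ with $\abs{Z}^2=Y_1\cdots Y_m$. Then the $n$-point correlation function of the eigenvalues of $X^{(m)}$ is
\begin{equation}\label{correlation}
 R_{N,n}(z_1,\dots,z_n)=\det\big(K_N(z_k,z_j)\big)_{1\le k,j\le n},
\end{equation}
where
\begin{equation}\label{kernel}
 K_N(z,z')=\sqrt{w_N(z)w_N(z')}\,\sum_{l=0}^{N-1}\frac{(z\overline{z'})^l}{M_N(l)},
 \qquad M_N(p)=\int_\C\abs{z}^{2p}w_N(z)\,\mu(dz).
\end{equation}
The constant in $w_N$ cancels in $K_N$. By Euler's Gamma and Beta integrals we can choose it so that, for $\Re p>-1-\min_k a_k$,
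\begin{equation}\label{moments}
 M_N(p)=\begin{cases}
 \prod_{k=1}^m N^{-p}\,\Gamma(a_k+1+p) & \text{in case (i)},\\[4pt]
 \prod_{k=1}^m \Gamma(a_k+1+p)/\Gamma(a_k+L_k+1+p) & \text{in case (ii)}.
 \end{cases}
\end{equation}

Throughout we assume that, as $N\to\infty$,
\begin{equation}\label{parameters}
 a_k=\sigma_kN+O(1),\qquad L_k=\tau_kN+O(1),\qquad \sigma_k\ge0,\quad\tau_k>0 .
\end{equation}
Fixed parameters $a_k>-1$ correspond to $\sigma_k=0$. Put $\sigma=\min_k\sigma_k$, and for $q>-\sigma$ define
\begin{equation}\label{F}
 F(q)=\prod_{k=1}^m(\sigma_k+q)\ \text{ in case (i)},\qquad
 F(q)=\prod_{k=1}^m\frac{\sigma_k+q}{\sigma_k+\tau_k+q}\ \text{ in case (ii)}.
\end{equation}
Then $F'>0$, and $F$ maps $(-\sigma,\infty)$ onto $(0,\infty)$ in case (i) and onto $(0,1)$ in case (ii). Fix $u=\abs{u}e^{i\phi}\ne0$, with $\abs{u}<1$ in case (ii). It determines $q>-\sigma$ and $\rho>0$ through
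\begin{equation}\label{qrho}
 F(q)=\abs{u}^2,\qquad \rho=F'(q)^{-1/2}.
\end{equation}
Finally let $r_{\mathrm{in}}=\sqrt{F(0)}$, which is read as $0$ if $\sigma=0$, and $r_{\mathrm{out}}=\sqrt{F(1)}$.

The first theorem gives the limiting density.

\begin{thm}[Liu--Wang]\label{density}
In both cases, for every $u$ as above,
\begin{equation}
 \lim_{N\to\infty}\frac1N R_{N,1}(u)=\frac{1}{\pi F'(q)}\times
 \begin{cases}
 1, & r_{\mathrm{in}}<\abs{u}<r_{\mathrm{out}},\\
 1/2, & \abs{u}\in\{r_{\mathrm{in}},r_{\mathrm{out}}\},\\
 0, & \text{otherwise}.
 \end{cases}
\end{equation}
\end{thm}

The second gives the local statistics. We write
\[
 K_{\mathrm{Gin}}(v,v')=\frac1\pi\, e^{-\frac12(\abs{v}^2+\abs{v'}^2-2v\overline{v'})},
 \qquad \erfc(x)=\frac2{\sqrt\pi}\int_x^\infty e^{-t^2}dt,
\]
and
\begin{equation}\label{rescaled}
 \widehat R_{N,n}(v_1,\dots,v_n)=\frac{1}{(N\rho^2)^{n}}\,
 R_{N,n}\Big(u+\frac{v_1}{\rho\sqrt N},\dots,u+\frac{v_n}{\rho\sqrt N}\Big).
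\end{equation}

\begin{thm}[Liu--Wang]\label{universality}
In both cases and for every $n$, the functions $\widehat R_{N,n}$ have the following limits, uniformly on compact subsets of $\C^n$.
\begin{enumerate}[label=$\mathrm{(\arabic*)}$]
\item \textbf{Bulk limit.} If $r_{\mathrm{in}}<\abs{u}<r_{\mathrm{out}}$, then
\[
 \lim_{N\to\infty}\widehat R_{N,n}=\det\big(K_{\mathrm{Gin}}(v_k,v_j)\big)_{1\le k,j\le n}.
\]
\item \textbf{Inner edge.} If $\sigma>0$ and $u=r_{\mathrm{in}}e^{i\phi}$, then
\[
 \lim_{N\to\infty}\widehat R_{N,n}=\det\Big(\frac12K_{\mathrm{Gin}}(v_k,v_j)
 \erfc\Big(-\frac{e^{-i\phi}v_k+e^{i\phi}\overline{v_j}}{\sqrt2}\Big)\Big)_{1\le k,j\le n}.
\]
\item \textbf{Outer edge.} If $u=r_{\mathrm{out}}e^{i\phi}$, then
\[
 \lim_{N\to\infty}\widehat R_{N,n}=\det\Big(\frac12K_{\mathrm{Gin}}(v_k,v_j)
 \erfc\Big(\frac{e^{-i\phi}v_k+e^{i\phi}\overline{v_j}}{\sqrt2}\Big)\Big)_{1\le k,j\le n}.
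\]
\end{enumerate}
\end{thm}

\begin{rem}\label{dictionary}
These two statements contain Theorems 1.1, 1.2, 1.3, 3.6, 5.6 and 5.7 of \cite{LW}. The notation is matched as follows.

The Ginibre product in \cite{LW} is $N^{m/2}$ times ours. Hence our $R_{N,n}(z_1,\dots,z_n)$ is $N^{mn}$ times their correlation function at $(N^{m/2}z_1,\dots,N^{m/2}z_n)$, which accounts for their prefactor $N^{n(m-1)}\rho^{-2n}$. Their $\delta_k$ is our $\sigma_k$.

The substitution $q=\abs{u}^2x-\sigma_m$ turns the algebraic equations in their Theorems 1.2 and 5.6 into $F(q)=\abs{u}^2$ with denominators cleared. Exactly one root satisfies $q>-\sigma$, so it is the largest real root, which is the one chosen there. Logarithmic differentiation of \eqref{F} gives their scaling constants,
\[
 \rho^{-2}=\abs{u}^2\sum_{k=1}^m\frac1{\sigma_k+q}
 \qquad\text{and}\qquad
 \rho^{-2}=\abs{u}^2\sum_{k=1}^m\Big(\frac1{\sigma_k+q}-\frac1{\sigma_k+\tau_k+q}\Big).
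\]
For fixed $a_k$ in case (i) this reads $q=\abs{u}^{2/m}$ and $\rho=m^{-1/2}\abs{u}^{-(m-1)/m}$. The kernel written out in \cite[Section 5]{LW} is \eqref{kernel} with $a_k=\sigma_kN+b_k$ and $L_k=\tau_kN+1$. Assumption \eqref{parameters} covers this choice as well as $L_k=\tau_kN$.
\end{rem}

Section \ref{general} shows that two conditions on the moments of a radial weight imply all the limits. Section \ref{products} checks these conditions for \eqref{moments}, in both cases at once.

\section{Asymptotics for kernels with a radial weight}\label{general}

In this section $w_N\ge0$ is any sequence of radial weights, continuous on $\C\setminus\{0\}$, with $0<M_N(l)<\infty$ for $l=0,\dots,N-1$. We fix arbitrary $u=\abs{u}e^{i\phi}\neq0$, $q\in\R$ and $\rho>0$, and define $\widehat R_{N,n}$ by \eqref{correlation}, \eqref{kernel} and \eqref{rescaled}. Put
\begin{equation}\label{G}
 \eps=\frac1{\abs{u}\rho\sqrt N},\qquad
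 G_N(t)=\frac{M_N(qN+t/\eps)}{\abs{u}^{2t/\eps}\,M_N(qN)},
\end{equation}
and
\begin{equation}\label{H}
 H_q(\omega)=\frac1{\sqrt{2\pi}}\int_{I_q}e^{-(t-\omega)^2/2}\,dt,\qquad
 I_q=\begin{cases}
 \R, & 0<q<1,\\
 (0,\infty), & q=0,\\
 (-\infty,0), & q=1,\\
 \emptyset, & q\notin[0,1].
 \end{cases}
\end{equation}

\begin{thm}\label{criterion}
Assume the following.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item\label{condA} On each compact subset of $\C$, the integrals defining $G_N(t)$ converge absolutely for large $N$, and $G_N(t)\to e^{t^2/2}$ uniformly.
\item\label{condB} There is $c>0$ such that $\abs{G_N(it)}\le(1+ct^2)^{-1}$ for all $t\in\R$ and all large $N$.
\end{enumerate}
Then, uniformly on compact subsets of $\C^n$,
\begin{equation}\label{limit}
 \lim_{N\to\infty}\widehat R_{N,n}(v_1,\dots,v_n)
 =\det\Big(K_{\mathrm{Gin}}(v_k,v_j)\,H_q\big(e^{-i\phi}v_k+e^{i\phi}\overline{v_j}\big)\Big)_{1\le k,j\le n}.
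\end{equation}
\end{thm}

\begin{proof}
We rewrite the kernel exactly and then take the limit of each factor.

\textbf{Step 1:} an identity for the kernel. For $x\in\R$ define
\begin{equation}\label{g}
 g_N(x)=\frac{\pi\eps\,\abs{z}^{2qN+2}\,w_N(z)}{M_N(qN)},
 \qquad\text{where }\abs{z}^2=\abs{u}^2e^{\eps x}.
\end{equation}
After integration over the angle, $\mu(dz)$ becomes $\pi\eps\abs{z}^2dx$. Hence
\begin{equation}\label{laplace}
 G_N(t)=\int_\R e^{tx}g_N(x)\,dx,
\end{equation}
and in particular $g_N$ is a continuous probability density.

Write $z=ue^{\eps\zeta}$, $z'=ue^{\eps\zeta'}$ and $t_l=\eps(l-qN)$. We substitute $w_N$ from \eqref{g}, and $M_N(l)=\abs{u}^{2(l-qN)}M_N(qN)G_N(t_l)$ from \eqref{G}, to get
\[
 z^l\sqrt{\frac{w_N(z)}{M_N(l)}}
 =\frac{e^{il\phi}\,e^{i\eps qN\Im\zeta}}{\abs{z}}\,
 \sqrt{\frac{g_N(2\Re\zeta)}{\pi\eps\,G_N(t_l)}}\;e^{t_l\zeta}.
\]
Multiply by the conjugate of the same formula at $z'$ and sum over $l$. Since $1/(N\rho^2)=\eps^2\abs{u}^2$, the result is
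\begin{equation}\label{identity}
 \frac{K_N(z,z')}{N\rho^2}
 =e^{i\eps qN\Im(\zeta-\zeta')}\,\frac{\abs{u}^2}{\pi\abs{zz'}}\,
 \sqrt{g_N(2\Re\zeta)\,g_N(2\Re\zeta')}\;S_N(\zeta+\overline{\zeta'}),
\end{equation}
where
\[
 S_N(\omega)=\eps\sum_{l=0}^{N-1}\frac{e^{t_l\omega}}{G_N(t_l)} .
\]

\textbf{Step 2:} the weight. By \ref{condB} the Fourier inversion formula applies to $g_N$. By \ref{condA}, \ref{condB} and dominated convergence,
\begin{equation}\label{weight}
 \sup_{x\in\R}\Big|g_N(x)-\frac{e^{-x^2/2}}{\sqrt{2\pi}}\Big|
 \le\frac1{2\pi}\int_\R\big|G_N(it)-e^{-t^2/2}\big|\,dt\longrightarrow0 .
\end{equation}

\textbf{Step 3:} the sum. We claim that if $\omega_N\to\omega$ in $\C$, then
\begin{equation}\label{sum}
 S_N(\omega_N)\longrightarrow\int_{I_q}e^{t\omega-t^2/2}\,dt=\sqrt{2\pi}\,e^{\omega^2/2}H_q(\omega).
\end{equation}
We have $S_N(\omega_N)=\int_\R h_N(t)\,dt$, where $h_N$ equals $e^{t_l\omega_N}/G_N(t_l)$ on $[t_l,t_l+\eps)$ for $0\le l<N$ and vanishes outside $[-\eps qN,\eps(1-q)N)$. Since $\eps\to0$ and $\eps N\to\infty$, condition \ref{condA} gives
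\[
 h_N(t)\longrightarrow e^{t\omega-t^2/2}\,\mathbf 1_{I_q}(t)\qquad\text{for every real }t\ne0 .
\]
To dominate $h_N$, choose $A\ge1+\sup_N\abs{\omega_N}$. By \eqref{weight} there is $b>0$ such that, for large $N$, the density $g_N$ gives mass at least $b$ to each of $[A,A+1]$ and $[-A-1,-A]$. In \eqref{laplace} keep only the first interval if $t_l\ge0$, and only the second if $t_l<0$. This gives
\begin{equation}\label{lower}
 G_N(t_l)\ge b\,e^{A\abs{t_l}}\qquad\text{for all }l=0,\dots,N-1 .
\end{equation}
Thus $\abs{h_N(t)}\le b^{-1}e^{1-\abs{t}}$ once $\eps\le1$, and \eqref{sum} follows by dominated convergence.

\textbf{Step 4:} the determinant. The right side of \eqref{limit} is continuous, so locally uniform convergence follows from convergence along all sequences $v_{k,N}\to v_k$. For large $N$,
\[
 u+\frac{v_{k,N}}{\rho\sqrt N}=ue^{\eps\zeta_k},\qquad
 \zeta_k=\frac1\eps\log\big(1+\eps e^{-i\phi}v_{k,N}\big)\longrightarrow\eta_k:=e^{-i\phi}v_k .
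\]
Apply \eqref{identity} with $(\zeta,\zeta')=(\zeta_k,\zeta_j)$. Its first factor has the form $e^{i(\alpha_k-\alpha_j)}$ and does not change the determinant. By \eqref{weight} and \eqref{sum}, the product of the other factors tends to
\[
 \frac1\pi\exp\Big\{\frac12(\eta_k+\overline{\eta_j})^2-(\Re\eta_k)^2-(\Re\eta_j)^2\Big\}\,H_q(\eta_k+\overline{\eta_j}).
\]
The exponent equals
\[
 v_k\overline{v_j}-\frac12\abs{v_k}^2-\frac12\abs{v_j}^2+\frac i2\Im(\eta_k^2)-\frac i2\Im(\eta_j^2).
\]
The last two terms again do not change the determinant, and \eqref{limit} is proved.
\end{proof}

\section{Products of Ginibre and truncated unitary matrices}\label{products}

We return to the moments \eqref{moments}, with $q$ and $\rho$ given by \eqref{qrho}. The scale in \eqref{G} then satisfies
\begin{equation}\label{eps}
 \eps^2=\frac{F'(q)}{NF(q)} .
\end{equation}
For large $N$ the weight $w_N$ is continuous on $\C\setminus\{0\}$. Indeed, the density of $\log\abs{Z}^2$ is the convolution of the densities of the $\log Y_k$, and that of $\log Y_1$ is bounded and continuous (in case (ii), as soon as $L_1>1$).

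\subsection{Two lemmas}

The only asymptotic formula we need is the one for $\psi=\Gamma'/\Gamma$ \cite[5.11.2]{NIST}:
\begin{equation}\label{digamma}
 \psi(s)=\log s+O(1/\abs{s})\qquad\text{as }\abs{s}\to\infty,\ \Re s>0 .
\end{equation}

\begin{lem}\label{lemA}
Uniformly for $t$ in a compact subset of $\C$,
\[
 G_N(t)=\exp\big\{t^2/2+O(N^{-1/2})\big\}.
\]
\end{lem}

\begin{proof}
Let $p=qN+y$ with $y\in\C$ and $y=O(\sqrt N)$. Every Gamma function in \eqref{moments} has an argument $\gamma N+y+O(1)$, where $\gamma$ is $\sigma_k+q$ or $\sigma_k+\tau_k+q$. As $q>-\sigma$, we have $\gamma>0$. So for large $N$ the integral $M_N(p)$ converges absolutely and is nonzero, and by \eqref{digamma}
\[
 \psi\big(\gamma N+y+O(1)\big)=\log N+\log\gamma+\frac{y}{\gamma N}+O(N^{-1}).
\]
Take the logarithmic derivative of \eqref{moments}. The terms $\log N$ cancel, against $N^{-p}$ in case (i) and against each other in case (ii). By \eqref{qrho} and \eqref{eps},
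\[
 \frac{M_N'}{M_N}(qN+y)=\log F(q)+\frac{F'(q)}{F(q)}\,\frac yN+O(N^{-1})
 =\log\abs{u}^2+\eps^2y+O(N^{-1}).
\]
Integrating in $y$ along the segment from $0$ to $t/\eps$, whose length is $O(\sqrt N)$, gives the lemma.
\end{proof}

\begin{lem}\label{lemB}
There is $c>0$ such that $\abs{G_N(it)}\le(1+ct^2)^{-1}$ for all $t\in\R$ and all large $N$.
\end{lem}

\begin{proof}
Let $J=N$ in case (i) and $J=\lfloor L_1/2\rfloor$ in case (ii). Since $\Gamma(s+1)=s\Gamma(s)$, the function
\[
 \widetilde M_N(p)=M_N(p)\prod_{j=1}^J(a_1+j+p)
\]
is again of the form \eqref{moments}, with $a_1$ replaced by $a_1+J$ and, in case (ii), $L_1$ replaced by $L_1-J>0$. It is therefore the moment function of a nonnegative weight, so $\abs{\widetilde M_N(qN+it/\eps)}\le\widetilde M_N(qN)$. This says that
\[
 \abs{G_N(it)}\le\prod_{j=1}^J\Big(1+\frac{t^2}{\eps^2(a_1+j+qN)^2}\Big)^{-1/2}.
\]
By \eqref{parameters} and \eqref{eps} there is a constant $C$ with $\eps^2(a_1+j+qN)^2\le CJ$ for all $j\le J$ and all large $N$. For $J\ge2$, Bernoulli's inequality now gives
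\[
 \abs{G_N(it)}\le\Big(1+\frac{t^2}{CJ}\Big)^{-J/2}\le\Big(1+\frac{t^2}{2C}\Big)^{-1}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{density} and \ref{universality}}

By Lemmas \ref{lemA} and \ref{lemB}, Theorem \ref{criterion} applies at every $u\neq0$, with $\abs{u}<1$ in case (ii). Since $F$ is increasing, the bulk, the inner edge, the outer edge and the remaining points correspond to $0<q<1$, $q=0$, $q=1$ and $q\notin[0,1]$. In these four cases $H_q(\omega)$ equals
\begin{equation}\label{Hvalues}
 1,\qquad \frac12\erfc\Big(-\frac{\omega}{\sqrt2}\Big),\qquad
 \frac12\erfc\Big(\frac{\omega}{\sqrt2}\Big),\qquad 0,
\end{equation}
respectively. For real $\omega$ this is a shift of the variable in \eqref{H}, and it extends to complex $\omega$ because all these functions are entire.

\begin{proof}[Proof of Theorem \ref{density}]
With $n=1$ and $v_1=0$, formula \eqref{limit} becomes
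\[
 \lim_{N\to\infty}\frac1NR_{N,1}(u)=\frac{\rho^2}{\pi}H_q(0)=\frac{H_q(0)}{\pi F'(q)} .
\]
By \eqref{Hvalues}, $H_q(0)$ is $1$, $1/2$, $1/2$ and $0$ in the four cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universality}]
Insert the first three functions of \eqref{Hvalues} into \eqref{limit}.
\end{proof}

\begin{rem}
Lemma \ref{lemA} treats the factors one at a time, and Lemma \ref{lemB} uses only the first factor. The proof therefore applies unchanged to the kernel \eqref{kernel} when some of the $Y_k$ are of type (i) and the others of type (ii), with $F$ the corresponding mixed product. It also allows $\tau_k=0$ with $L_k>0$, provided that one factor, which we label first, is of type (i) or has $\tau_1>0$. In these settings \eqref{limit} holds at every $u$ such that $\abs{u}^2=F(q)$ for some $q>-\sigma$.
\end{rem}

\end{document}
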